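\documentclass[11pt,leqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Rob}{\mathcal{R}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Det}{\mathbf{d}}
\newcommand{\Dfm}{\mathbf{Dfm}}
\newcommand{\Dcr}{\mathbf{D}_{\mathrm{cris}}}
\newcommand{\DdR}{\mathbf{D}_{\mathrm{dR}}}
\newcommand{\edR}{\varepsilon^{\mathrm{dR}}}
\newcommand{\sq}{\rightsquigarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The rank one $\epsilon$-conjecture over Lubin-Tate Robba rings]{A short proof of the rank one $\epsilon$-conjecture over Lubin-Tate Robba rings}
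\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Malcic, Steingart, Venjakob and Witzelsperger constructed an $\epsilon$-isomorphism for the Lubin-Tate deformation of an analytic $(\varphi,\Gamma)$-module of rank one and showed that it interpolates the de Rham $\epsilon$-isomorphisms. We give a short proof of their theorem. It compares principal parts at torsion points of the Lubin-Tate group, and it handles all weights and the exceptional characters directly. The construction works for every rank one family of character type over an affinoid algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kato's local $\epsilon$-conjecture predicts a trivialisation of the determinant of local Galois cohomology which varies in families and is given by $\epsilon$-constants at de Rham points \cite{FK}. His proof in rank one is presented in \cite{Ve}, and Nakamura \cite{Na} extended both the conjecture and this result to the cyclotomic Robba ring. For a finite extension $L/\Qp$, Malcic, Steingart, Venjakob and Witzelsperger \cite{MSVW} formulated a version for $L$-analytic Lubin-Tate $(\varphi,\Gamma)$-modules and proved it for deformations of rank one modules. Since then, Lubin-Tate regulator maps have been studied in \cite{SaV}, and perfectness of analytic Iwasawa cohomology has been established beyond the trianguline case in \cite{SS}. We know of no other proof of the main theorem of \cite{MSVW}.

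Let $K\subseteq\mathbb{C}_p$ be a complete field containing $L^{ab}$, and let $\fX$ be the variety of locally $L$-analytic characters of $\Gamma=o_L^\times$ over $K$. The twists $M(\vartheta)$ of an analytic $(\varphi,\Gamma)$-module $M$ form a family $\Dfm(M)$ over $\fX$, and their fundamental lines form a line bundle $\Delta_{\fX}(\Dfm(M))$. If $M(\vartheta)$ is de Rham, the corresponding fibre has a trivialisation $\edR(M(\vartheta))$, recalled in Section \ref{sec:dR}.

\begin{theorem}[{\cite[Thm.\ 8.6]{MSVW}}]\label{thm:main}
Let $F'/L$ be a finite subextension of $K$, and let $M$ be the base change to $K$ of an $L$-analytic $(\varphi,\Gamma)$-module of rank one over $\Rob_{F'}$. There is a unique trivialisation
\[
\varepsilon(\Dfm(M))\colon\one_{D(\Gamma,K)}\xrightarrow{\ \cong\ }\Delta_{\fX}(\Dfm(M))
\]
which specialises to $\edR(M(\vartheta))$ for every $L$-analytic character $\vartheta\colon\Gamma\to F^\times$, with $F'\subseteq F\subseteq K$ and $F/L$ finite, such that $M(\vartheta)$ is de Rham.
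\end{theorem}

This trivialisation is the one constructed in \cite{MSVW}; see Appendix \ref{app}. One printed normalisation has to be corrected. In weight $k$ the Gamma factor entering $\edR$ must be $(\Omega^{-k}\Gamma^*(k))^{-1}$, where $\Omega$ is the Lubin-Tate period, whereas \cite[\S7.4.2]{MSVW} has $\Omega^{k}$ in place of $\Omega^{-k}$. With the printed exponent no interpolating trivialisation exists for $L\neq\Qp$ (Remark \ref{rem:Omega}).

We deduce Theorem \ref{thm:main} from the following statement. It also gives the construction for arbitrary affinoid families of characters, which is left open in \cite[Rem.\ 8.2]{MSVW}.

\begin{theorem}\label{thm:family}
For every affinoid $K$-algebra $A$ and every locally $L$-analytic character $\delta\colon L^\times\to A^\times$ there is a trivialisation $\varepsilon_A(\delta)$ of $\Delta_A(\Rob_A(\delta))$, such that
\begin{enumerate}[\rm(i)]
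\item $\varepsilon_A(\delta)$ commutes with base change in $A$;
\item $\varepsilon_K(\delta)=\edR(\Rob_K(\delta))$ for every de Rham character $\delta\colon L^\times\to K^\times$.
\end{enumerate}
\end{theorem}

The proof in \cite{MSVW} follows Nakamura's plan. It passes through Iwasawa cohomology, proves reciprocity formulas in weights $0$ and $1$, and reaches the other weights by showing that both trivialisations are compatible with twisting. Compatibility with duality then reduces the exceptional characters to a single one, which is treated using a Coleman power series and an explicit reciprocity law of Schneider and Venjakob.

We use none of these reductions. We define $\varepsilon_A(\delta)$ on the Herr complex itself, by means of one explicit cochain $\xi$. A Bloch-Kato class has a representative with poles at a single level of torsion points. In weights $k\le0$, the residue theorem therefore computes the pairing of $\xi$ with such a class. In weights $k\geq1$, a cocycle is determined up to coboundaries by its poles, and we read off those of $\xi$. In both cases the calculation comes down to a Gauss sum. At an exceptional character, $\xi$ either fails to be a cocycle or becomes a coboundary, and the same formulas give the connecting map. No theorem on finiteness, perfectness or duality of cohomology is needed.

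Several ingredients are borrowed. The d\'evissage in Section \ref{sec:coh} goes back to Colmez and Chenevier \cite{Ch,Co}. Its use for $\epsilon$-isomorphisms and the cocycle formulas for the exponential maps are due to Nakamura \cite{Na}. The operator $\nabla(\nabla-1)\cdots(\nabla-k+1)$, and its division by a generator of the augmentation ideal, come from Berger's treatment of Perrin-Riou's exponential \cite{Be,BF}. Gauss sums enter as they do in \cite{BB,Na,MSVW}. Our contribution is the comparison of principal parts in Propositions \ref{prop:neg} and \ref{prop:pos} and its application to the exceptional characters.

Section \ref{sec:not} lists the standard facts that we assume, and Section \ref{sec:coh} describes the Herr complex. Sections \ref{sec:BK} and \ref{sec:dR} make $\edR$ explicit. Both theorems are proved in Section \ref{sec:proof}. The appendix matches our conventions with those of \cite{MSVW}, from which only definitions are taken.

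\section{Notation}\label{sec:not}

Fix a uniformiser $\pi$ of $L$, let $q=\#(o_L/\pi)$, and normalise $|\pi|=q^{-1}$. Let $LT$ be a Lubin-Tate group for $\pi$, with coordinate $Z$ and logarithm $t=\log_{LT}(Z)$. Fix a generator $u=(u_m)_{m\geq0}$ of its Tate module, with $u_0=0$, and a period $\Omega\in K$. For $i\in o_L$ put $\eta(i,Z)=\exp(\Omega it)\in o_K[[Z]]$. We write $x$ for the identity character of $L^\times$ and $\chi=x|x|$.

Let $D=D(\Gamma,K)=\mathcal{O}(\fX)$ be the algebra of locally $L$-analytic distributions. It contains the Dirac distributions $[\gamma]$, which span a dense subspace, and the element $\nabla$ given by $1\in\operatorname{Lie}\Gamma=L$. The augmentation is written $\lambda\mapsto\lambda(\one)$, and $I$ is its kernel.

For an affinoid $K$-algebra $A$, let $\Rob_A$ be the Robba ring and $\Rob_A^+$ the ring of functions on the open unit disc. They carry the operators $\varphi(Z)=[\pi](Z)$ and $\gamma(Z)=[\gamma](Z)$, as well as the left inverse $\Psi=q^{-1}\varphi^{-1}\circ\operatorname{Tr}$ of $\varphi$. For a locally analytic $\delta\colon L^\times\to A^\times$ we put
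\[
M=\Rob_A(\delta)=\Rob_A\e,\qquad M^+=\Rob_A^+\e,\qquad \alpha=\delta(\pi),\qquad\varphi\e=\alpha\e,\qquad\gamma\e=\delta(\gamma)\e .
\]
We assume the following standard facts.
\begin{enumerate}[(S1)]
\item The map $[i]\mapsto\eta(i,Z)$ extends to an isomorphism of Fr\'echet algebras $D(o_L,K)\cong\Rob_K^+$. It sends the distributions supported on $o_L^\times$ onto $(\Rob_K^+)^{\Psi=0}$. For $m\geq1$, the character $i\mapsto\eta(i,u_m)$ of $o_L/\pi^m$ is primitive. See \cite{ST} and \cite[\S\S1--2]{Co}.
\item Let $\Res(f)$ be the coefficient of $Z^{-1}dZ$ in $f\,dt$. Then $\Res(\Psi f)=\frac\pi q\Res(f)$ and $\Res(\gamma f)=\gamma^{-1}\Res(f)$ \cite[Prop.\ 1.5]{Co}.
\item The action of $\Gamma$ on $M$ extends uniquely to a separately continuous action of $D$ \cite[\S1]{St}. By density, continuous equivariant maps are $D$-linear.
\item The comparison map from the $\varphi$-version to the $\Psi$-version of the Herr complex of $M$, recalled in \eqref{eq:compare}, is a quasi-isomorphism \cite[Corollary to Thm.\ 1]{St}.
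\end{enumerate}

\section{Analytic cohomology in rank one}\label{sec:coh}

\subsection{The Herr complex}
For large $n$, the map $\pi^{-n}\log$ identifies $U=1+\pi^no_L$ with $o_L$. Let $\fZ\in D(U,K)\cong\Rob_K^+$ correspond to $Z$, so that $\nabla=\Omega\pi^{-n}\log_{LT}(\fZ)$. The element $\fZ$ is a non-zerodivisor in $D$, and $D/\fZ=K[\Gamma/U]$ is a product of fields. Hence $\fZ D=IJ$ for an ideal $J$ coprime to $I$. It follows that $I$ is invertible and that $\nabla$ is a basis of $I/I^2$. Choose
\[
s\in I^{-1}\quad\text{with}\quad(s\nabla)(\one)=\frac{q-1}{q}.
\]
This element is unique modulo $D$ and generates $I^{-1}/D$.

For a $D$-module $V$ put $V'=\Hom_D(I,V)=I^{-1}\otimes_DV$. This is an exact functor of $V$. For $v\in V$, the element $sv\in V'$ is the map $\nu\mapsto(s\nu)v$. The natural map $j\colon V\to V'$ has kernel $V[I]$, and $v\mapsto sv$ identifies $V/IV$ with its cokernel. For $F\in\{\varphi,\Psi\}$ acting on $V$, analytic cohomology is computed by
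\[
C_F(V)=\Big[V\xrightarrow{\ (F-1,\;j)\ }V\oplus V'\xrightarrow{\ (v,c)\mapsto jv+(1-F)c\ }V'\Big],
\]
placed in degrees $0,1,2$, with differential denoted by $\dd$. This complex represents the fibre of $F-1$ on $\mathrm{RHom}_D(K,V)$. Equivalently, it is the $\Gamma/U$-invariant summand of the Herr complex formed with $F-1$ and $\fZ$. The map in (S4) is
\begin{equation}\label{eq:compare}
(\mathrm{id},\ -\Psi\oplus\mathrm{id},\ -\Psi)\colon C_\varphi(M)\longrightarrow C_\Psi(M).
\end{equation}
We abbreviate $C=C_\Psi$ and write $H^i(M)$ for the cohomology of either side.

\subsection{D\'evissage}
Choose $N$ so large that $\alpha\pi^N$ and $\pi^{N+1}/(q\alpha)$ have norm $<1$, and put
\[
P=\bigoplus_{0\le i<N}At^i\e\subseteq M^+,\qquad Q=Z^{-N}M^+/M^+,\qquad w=\eta(-1,Z)\e .
\]
The decomposition $M^+=P\oplus Z^NM^+$ is stable under $\varphi$ and $\Gamma$. The principal parts at $Z=0$ of the $t^i\e$ with $-N\le i<0$ form a basis of $Q$. We call the $2N$ resulting rank one summands the \emph{lines} of $P$ and $Q$. The group $\Gamma$ acts on the $i$-th line through $x^i\delta$.

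\begin{proposition}\label{prop:dev}
The filtration $P\subseteq M^+\subseteq Z^{-N}M^+\subseteq M$ is stable under $\Psi$, and:
\begin{enumerate}[\rm(i)]
\item $1-\varphi$ is bijective on $Z^NM^+\cong M^+/P$.
\item $C(M/Z^{-N}M^+)$ is acyclic. On the $i$-th line, $\Psi$ acts by $(\alpha\pi^i)^{-1}$ if $i\geq0$ and by $(q\alpha\pi^i)^{-1}$ if $i<0$.
\item Let $\bar y=(1-\varphi)^{-1}w\in M^+/P$. Then $\xi=(0,-s\bar y)$ is a cocycle, and it defines a quasi-isomorphism $A[-1]\to C(M^+/P)$.
\end{enumerate}
In particular $C(M)$ is perfect of Euler characteristic $-1$ and commutes with derived base change in $A$.
\end{proposition}

\begin{proof}
For $r<1$, the Gauss norm of radius $r$ satisfies $|[\pi^n](Z)|_r\le\min(r,C_r|\pi|^n)$ with $C_r$ independent of $n$. Thus $|\varphi^n(Z^Nf)|_r\le C_r^N|\pi|^{nN}|f|_r$. If $c\in A$ and $\|c\pi^N\|<1$, the geometric series therefore gives a continuous inverse of $1-c\varphi$ on $Z^N\Rob_A^+$. This proves (i).

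The pairing $\Res(fg)$ identifies $\Rob_A/Z^{-N}\Rob_A^+$ with the continuous $A$-linear dual of $Z^N\Rob_A^+$. Indeed, $dt/dZ$ is a unit of $\Rob_K^+$, and both modules are described by sequences in $A$ which are $O(r^n)$ for some $r<1$. By (S2) we have $\Res(\Psi(f)g)=\frac\pi q\Res(f\varphi(g))$. So $\Psi$ preserves $Z^{-N}M^+$, and on $M/Z^{-N}M^+$ the map $1-\Psi$ is the transpose of the automorphism $1-\frac{\pi}{q\alpha}\varphi$. The same pairing makes our basis of $Q$ dual to the basis $(t^{-i-1})$ of $\Rob_A^+/Z^N$, which gives the eigenvalues on $Q$. On $P$ we have $\Psi=\varphi^{-1}$. This proves (ii).

The operator $\Psi$ is surjective on $M^+$ and bijective on $P$. Hence it is surjective on $M^+/P$, with kernel $W=(M^+)^{\Psi=0}$. As $\Psi-1=\Psi(1-\varphi)$, part (i) shows that $\Psi-1$ is surjective on $M^+/P$ and that $1-\varphi$ maps its kernel isomorphically onto $W$. Therefore $C(M^+/P)\simeq[W\xrightarrow{j}W']$. Now $[\gamma]w=\delta(\gamma)\eta(-\gamma,Z)\e$. So the map $A\hat\otimes D\to W$, $\lambda\mapsto\lambda w$, is the composite of twisting by $\delta$, translation by $-1\in\Gamma$ and the isomorphism (S1), and it is bijective. On $A\hat\otimes D$ the element $\fZ$ is injective with cokernel $A[\Gamma/U]$. Hence $W[I]=0$, and $W/IW$ is free over $A$ on $w$. This proves (iii).

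The last assertion holds for each graded piece, hence for $M$.
\end{proof}

\section{Bloch-Kato classes and \texorpdfstring{$\epsilon$}{epsilon}-constants}\label{sec:BK}

In this section $A=K$ and $\delta$ is de Rham. This means that $\delta=x^k\rho$ with $k\in\mathbb{Z}$ and $\rho$ locally constant. Let $a\geq0$ be the conductor exponent of $\rho$, and put $\beta=\rho(\pi)$.

\subsection{Principal parts}
Let $T_m$ be the set of torsion points of exact order $\pi^m$; we say that they have \emph{level} $m$. The torsion points are the zeros of $t$, all of them simple. The ring $K_m=L(u_m)\otimes_LK$ is the ring of $K$-valued functions on $T_m$, and from now on $u_m$ denotes the tautological function $u_m\otimes1$. Laurent expansion along $T_m$ gives $\Gamma$-equivariant maps
\[
\iota_m\colon M^+[1/t]\to K_m((t))\e,\qquad f\e\mapsto\alpha^{-m}f\big(u_m+_{LT}\exp_{LT}(\pi^{-m}t)\big)\e ,
\]
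with $\iota_{m+1}\varphi=\iota_m$ and $\iota_0\varphi=\varphi\iota_0$. The \emph{principal part} of $y$ at level $m$ is $\iota_m(y)$ modulo $K_m[[t]]\e$. Principal parts of bounded order can be prescribed freely at all levels, by Theorem B on the open disc \cite{Ki}. An element with finitely many poles lies in $M$, and its principal parts determine it modulo $M^+$.

The equivariant $\epsilon$-constant is $\tilde\varepsilon=1$ if $a=0$, and otherwise
\[
\tilde\varepsilon=\beta^a\sum_{i\in(o_L/\pi^a)^\times}\rho(i)^{-1}\eta(i,u_a)\in K_a^\times .
\]
The element $b=\tilde\varepsilon^{-1}t^{-k}\e$ is a basis of $\DdR(M)=(\bigcup_mK_m((t))\e)^\Gamma$. The tangent space $t_M$ is $Kb$ if $k\geq1$ and $0$ if $k\le0$. The space $\Dcr(M)=M[1/t]^\Gamma$ is $0$ if $a\geq1$. If $a=0$ it is $Kb$, with $\varphi b=\beta b$.

For $m\geq a$, let $b_m\in M/M^+$ be the class with principal part $b$ at level $m$ and no other poles. It is killed by $I$, and it is zero if $k\le0$. For $a=0$ we have
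\begin{equation}\label{eq:phib}
\varphi b_0=\beta b_0+b_1 .
\end{equation}

The dual module is $\tilde M=\Rob_K(\chi\delta^{-1})$. It has weight $1-k$ and conductor exponent $a$. We take for $\DdR(\tilde M)$ the basis $\tilde b$ dual to $b$, so that $\tilde bb=t^{-1}\e_\chi$. Put
\[
E=\det(1-\varphi\mid\Dcr(M)),\qquad\tilde E=\det(1-\varphi\mid\Dcr(\tilde M)).
\]
Thus $E=\tilde E=1$ if $a\geq1$, while $E=1-\beta$ and $\tilde E=1-(q\beta)^{-1}$ if $a=0$.

\subsection{Exponential maps and the duality pairing}
We recall the definitions on cocycles from \cite[Prop.\ 2.23]{Na} and \cite[\S\S4.3, 5.2]{MSVW}. Given $d\in\Dcr(M)$ and $d'\in\DdR(M)$, choose $y\in M^+[1/t]$ with
\begin{equation}\label{eq:presc}
\iota_m(y)\equiv d'+\sum_{l=1}^m\varphi^{-l}d\pmod{K_m[[t]]\e}
\end{equation}
for all large $m$. Then $\exp_f(d)+\exp(d')$ is the class of $((\varphi-1)y+d,\,jy)$ in $C_\varphi(M)$. Put
\[
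\fb=\begin{cases}\exp(b)&\text{if }a\geq1,\\-\exp_f(b)&\text{if }a=0.\end{cases}
\]
Define $\tilde\fb\in H^1(\tilde M)$ and $\tilde b_m\in\tilde M/\tilde M^+$ in the same way from $\tilde b$.

\begin{lemma}\label{lem:BK}
The class $\fb$ is represented by a cocycle of $C_\varphi(M)$ congruent to $(-b_a,0)$ modulo $C_\varphi(M^+)$. If $k\le0$ and $a=0$, it is represented by $(-b,0)$. The same holds for $\tilde\fb$.
\end{lemma}

\begin{proof}
Impose \eqref{eq:presc} for all $m\geq a$, and allow no poles at levels $m<a$. All principal parts of $y$ are then $\Gamma$-invariant, so $Iy\subseteq M^+$. Since $\iota_{m+1}\varphi=\iota_m$, the element $(\varphi-1)y+d$ has no poles outside level $a$. Its principal part at level $a$ is $-b$ when $a\geq1$ and $(d,d')=(0,b)$. It is $b$ when $a=0$ and $(d,d')=(b,0)$. If $k\le0$ we may take $y=0$.
\end{proof}

Multiplication $\tilde M\times M\to\Rob_K\e_\chi$, followed by $\Res$, makes $\Psi$ adjoint to $\varphi$ and $\nabla$ adjoint to $-\nabla$, by (S2). The following formulas therefore descend to cohomology. They define the duality pairings $H^i(M)\times H^{2-i}(\tilde M)\to K$ for $i=1,2$, with the first argument in $C_\Psi(M)$ and the second in $C_\varphi(\tilde M)$:
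\begin{equation}\label{eq:pair}
\langle(v,c),(f,g)\rangle=\frac q{q-1}\Res\big(g(\nabla)v+f\,c(\nabla)\big),\qquad
\langle c,f\rangle=-\frac q{q-1}\Res\big(f\,c(\nabla)\big).
\end{equation}

\subsection{Gauss sums}
The group $\Gamma$ acts on $K_mt^{-k}\e$ through a finite quotient. For $y\in M^+[1/t]$, define $\ell_m(y)\in K$ by requiring that the $\Gamma$-average of the $t^{-k}$-term of $\iota_m(y)$ be $\ell_m(y)b$. Then $\ell_m=0$ for $m<a$, $\ell_{m+1}\varphi=\ell_m$ and $\ell_0\varphi=\beta\ell_0$. Together with the invariance of $\ell_m$, this gives
\begin{equation}\label{eq:ell}
\ell_a((1-\varphi)y)=E\,\ell_a(y),\qquad\ell_m(\lambda y)=\lambda(\one)\ell_m(y)\quad(\lambda\in D).
\end{equation}

\begin{lemma}\label{lem:Gauss}
Let $w_0=t^{-k}w$. The only non-zero values of $\ell_m(w_0)$ are
\[
\ell_a(w_0)=\frac q{q-1}\quad\text{if }a\geq1,\qquad\qquad\ell_0(w_0)=1,\quad\ell_1(w_0)=\frac{-1}{(q-1)\beta}\quad\text{if }a=0 .
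\]
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:iotaw}
\iota_m(w_0)=\beta^{-m}\eta(-1,u_m)\exp(-\Omega\pi^{-m}t)\,t^{-k}\e .
\end{equation}
This settles the case $m=a=0$. For $m\geq\max(a,1)$ it gives
\[
\ell_m(w_0)=\frac{\tilde\varepsilon\,G_m}{\beta^mq^{m-1}(q-1)},\qquad G_m=\sum_{i\in(o_L/\pi^m)^\times}\rho(i)\eta(-i,u_m).
\]
The additive character is primitive at every point of $T_m$, so the classical identities for Gauss sums apply. They say that $G_m=0$ for $m>\max(a,1)$, that $G_1=-1$ if $a=0$, and that $\tilde\varepsilon G_a=\beta^aq^a$ if $a\geq1$.
\end{proof}

\section{The de Rham epsilon-isomorphism}\label{sec:dR}

\subsection{Determinant functor}
Let $\Det$ be the graded determinant \cite{KM}. For any $A$ and $\delta$, the fundamental line of $M$ is $\Delta_A(M)=\Det(A\e)\otimes\Det(C(M))$.

We keep track of signs as follows. An isomorphism $\tau\colon V^{\mathrm{ev}}\to V^{\mathrm{odd}}$ of finite projective modules trivialises $\Det(V^{\mathrm{ev}})\otimes\Det(V^{\mathrm{odd}})^{-1}$ by the element $\omega\otimes(\det\tau\,(\omega))^{-1}$, where $\omega$ is a local basis of $\det V^{\mathrm{ev}}$. We describe $\tau$ by arrows $v\sq\tau(v)$ on a basis, and $\e$ counts as even. Multiplying the trivialisation by a scalar divides $\det\tau$ by that scalar.

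An acyclic complex is trivialised by choosing complements to its cocycles and matching each of their basis vectors $v$ with $\dd v$, the arrow going from the even to the odd member. To \emph{cancel} a pair $(v,v')$ is to write a trivialisation as $\tau_0\oplus(v\sq v')$ and to retain $\tau_0$. Over a field, one passes from a complex to its cohomology by cancelling the pairs matched by $\dd$. Since $v_1'\wedge v_2'=(-v_2')\wedge v_1'$, we have the rule
\begin{equation}\label{eq:rule}
\text{cancelling }(v_2,v_1')\text{ in }\{v_1\sq v_1',\ v_2\sq v_2'\}\text{ leaves }v_1\sq-v_2' .
\end{equation}

\subsection{The de Rham case}
Let $\delta$ be as in Section \ref{sec:BK}. Consider the sequence
\begin{equation}\label{eq:long}
\begin{split}
0\to H^0(M)\to\Dcr(M)&\xrightarrow{(1-\varphi,\,\mathrm{can})}\Dcr(M)\oplus t_M\xrightarrow{\exp_f+\exp}H^1(M)\\
&\to\Dcr(\tilde M)^*\oplus t_{\tilde M}^*\to\Dcr(\tilde M)^*\to H^2(M)\to0,
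\end{split}
\end{equation}
with $H^0(M)$ in even degree. Its second half is the transpose, under \eqref{eq:pair}, of the first half for $\tilde M$. The definition of $\edR$ presupposes that this sequence is exact; our computations will also prove that (Remark \ref{rem:exact}). Put
\[
\kappa=\Omega^{-k}\Gamma^*(k),\qquad\Gamma^*(k)=\begin{cases}(k-1)!&\text{if }k\geq1,\\(-1)^k/(-k)!&\text{if }k\le0.\end{cases}
\]

\begin{definition}[{\cite[\S7.4.2]{MSVW}}]
In the trivialisation of \eqref{eq:long}, cancel the two copies of $\Dcr(M)$ by the identity, and likewise those of $\Dcr(\tilde M)^*$. Identify $t_M\oplus t_{\tilde M}^*=Kb$ with $K\e$ by $b\mapsto\e$, and multiply by the Gamma factor $\kappa^{-1}$. The resulting trivialisation of $\Delta_K(M)$ is $\edR(M)$.
\end{definition}

We call $\delta$ \emph{exceptional} if $k\le0$ and $E=0$, or if $k\geq1$ and $\tilde E=0$. These are the characters $x^{-i}$ and $x^i\chi$ with $i\geq0$. All other $\delta$ are called \emph{generic}.

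\begin{lemma}\label{lem:table}
Let $h\in H^1(M)$ and $h_2\in H^2(M)$ denote classes with $\langle h,\tilde\fb\rangle=1$ and $\langle h_2,\tilde b\rangle=1$. Then $\edR(M)$ is given by the following table, in which $b$ is viewed in $H^0(M)$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
&\text{generic}&\text{exceptional}\\\hline
k\le0&\e\sq\kappa E^{-1}h&\e\sq\kappa h,\quad b\sq\fb\\
k\geq1&\e\sq\kappa\tilde E\,\fb&\e\sq\kappa\fb,\quad h_2\sq h
\end{array}
\]
\end{lemma}

\begin{proof}
If $a\geq1$, then \eqref{eq:long} consists of the single isomorphism $b\mapsto\fb$ or $h\mapsto b$. So let $a=0$. Write $b',b''$ for the two copies of $b\in\Dcr(M)$, and $r',r''$ for the two copies of the basis of $\Dcr(\tilde M)^*$ dual to $\tilde b$, both in order of appearance. We have to cancel $(b'',b')$ and $(r',r'')$.

Let $k\geq1$. The first half of the sequence gives $b+Eb''\sq b'$ and $b''\sq-\fb$. The term $Eb''$ does not affect the determinant, so \eqref{eq:rule} leaves $b\sq\fb$. If $\tilde E\neq0$, the second half gives $r'\sq\tilde Er''$ and contributes the factor $\tilde E$. If $\tilde E=0$, it gives $h_2\sq r''$ and $r'\sq-h$, which leaves $h_2\sq h$.

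Let $k\le0$. The second half gives $b\sq r''$ and $r'-\tilde Eb\sq-h$, which leaves $b\sq h$. If $E\neq0$, the first half gives $Eb''\sq b'$ and contributes the factor $E^{-1}$. If $E=0$, it sends $b\in H^0(M)$ to $b'$ and $b''$ to $-\fb$, which leaves $b\sq\fb$ on $H^0(M)$.

In every case the Gamma factor multiplies the image of $\e$ by $\kappa$.
\end{proof}

\section{Epsilon-isomorphisms for rank one families}\label{sec:proof}

\subsection{Construction}
Let $A$ and $\delta$ be arbitrary. For a line $V$ of $P$ or $Q$, the $A$-module $V'$ is invertible. We trivialise $\Det(C(V))$ by
\begin{equation}\label{eq:line}
v\sq(v,0)\quad(v\in V),\qquad c\sq(0,-c)\quad(c\in V').
\end{equation}
If $\Psi-1$ or $j$ is bijective on $V$, then \eqref{eq:line} agrees with the trivialisation of $C(V)$ as an acyclic complex. Indeed, locally $C(V)$ is a Koszul complex $A\xrightarrow{(c_1,c_2)}A^2\xrightarrow{(c_2,-c_1)}A$. Its acyclic trivialisation sends the two even basis vectors to $(c_1,c_2)$ and to a vector $(z_1,z_2)$ with $c_2z_1-c_1z_2=1$. This map has determinant $-1$, as does \eqref{eq:line}.

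\begin{definition}
By Proposition \ref{prop:dev}, $\Det(C(M))$ is the product of $\Det(A\xi)^{-1}$ and the $\Det(C(V))$ for the lines $V$. Let $\varepsilon_A(\delta)$ be the trivialisation of $\Delta_A(M)$ given by $\e\sq\xi$ and by \eqref{eq:line} on each line.
\end{definition}

Increasing $N$ preserves $\xi$ and only adds lines on which $\Psi-1$ is bijective. So $\varepsilon_A(\delta)$ is independent of $N$. Changing $s$ changes $\xi$ by a coboundary, and rescaling $\e$ rescales $\xi$ by the same factor. All the data commute with base change, which proves Theorem \ref{thm:family}(i).

\subsection{Descent}
Now let $A=K$, let $\delta=x^k\rho$ be de Rham, and take $N>|k|$. On a line, $j$ is bijective unless $\Gamma$ acts trivially. By Proposition \ref{prop:dev}(ii), $C(V)$ is therefore acyclic for every line $V$, except for one line when $\delta$ is exceptional. That line is $Kb\subseteq P$ if $k\le0$ and $Kb_0\subseteq Q$ if $k\geq1$, and its complex has zero differentials. By the observation after \eqref{eq:line}, the acyclic lines can be discarded when we compute $\varepsilon_K(\delta)$.

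We lift $\xi$ to $M^+$. Choose $\mu\in K[\Gamma]$ with $\mu(\one)=1$ which kills every line of $P$ with non-trivial $\Gamma$-action. The component of $\mu w$ in $P$ is zero unless $k\le0$ and $a=0$. In that case it is $\kappa b$, because $\kappa$ is the coefficient of $t^{-k}$ in $\exp(-\Omega t)$. Since $(1-\varphi)b=Eb$ in that case, Proposition \ref{prop:dev}(i) provides $y\in M^+$ with
\begin{equation}\label{eq:y}
(1-\varphi)y=\begin{cases}\mu w-\kappa b&\text{if }k\le0\text{ and }E=0,\\\mu w&\text{otherwise.}\end{cases}
\end{equation}
The image of $(0,-sy)$ in $C(M^+/P)$ is $\mu\xi$. It is cohomologous to $\xi$, as $s(\mu-1)\in D$. From now on we write $\xi=(0,-sy)\in C^1(M^+)$. Applying $\Psi$ to \eqref{eq:y} gives
\begin{equation}\label{eq:dxi}
\dd\xi=s(\Psi-1)y=\begin{cases}-\kappa\,sb&\text{if }k\le0\text{ and }E=0,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{proposition}[Reciprocity formula for $k\le0$]\label{prop:neg}
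Let $k\le0$, and put $n_a=q^{-a}\#T_a$. Every cocycle of the form $(0,-sz)$ with $z\in M^+$ satisfies
\begin{equation}\label{eq:neg}
\langle(0,-sz),\tilde\fb\rangle=n_a\ell_a(z).
\end{equation}
If $E\neq0$, then $\langle\xi,\tilde\fb\rangle=\kappa E^{-1}$.
\end{proposition}

\begin{proof}
Let $f\in\Rob_K^+[1/t]$. The substitution defining $\iota_a$ pulls $dt$ back to $\pi^{-a}dt$, and $\chi(\pi)^{-a}=q^a\pi^{-a}$. So at each point of $T_a$, the coefficient of $t^{-1}\e_\chi$ in $\iota_a(f\e_\chi)$ is $q^a$ times the residue of $f\,dt$ there. For $z\in M^+$, the product $\tilde b_az$ has poles only on $T_a$. As $\tilde bb=t^{-1}\e_\chi$, the mean of its $t^{-1}$-coefficient over $T_a$ is $\ell_a(z)$. The residue theorem now gives
\[
\Res(\tilde b_az)=n_a\ell_a(z).
\]
By Lemma \ref{lem:BK} and \eqref{eq:pair}, the left side of \eqref{eq:neg} is $\frac q{q-1}\Res(\tilde b_a\cdot(s\nabla)z)$. This equals $n_a\ell_a(z)$ by \eqref{eq:ell} and the choice of $s$.

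Next, $\iota_a(w)=(\pi^{-a}t)^k\iota_a(w_0)$, so \eqref{eq:iotaw} shows that $\ell_a(w)=\kappa\ell_a(w_0)$. By Lemma \ref{lem:Gauss} this is $\kappa/n_a$. If $E\neq0$, then \eqref{eq:ell} and \eqref{eq:y} give $E\ell_a(y)=\ell_a(w)$, and the last assertion follows.
\end{proof}

\begin{proposition}[Reciprocity formula for $k\geq1$]\label{prop:pos}
Let $k\geq1$, and represent $\fb$ by the image under \eqref{eq:compare} of the cocycle in Lemma \ref{lem:BK}. Then
\[
\xi=\kappa\tilde E\,\fb+\dd z\qquad\text{in }C^1(M),
\]
for some $z\in M$ whose class in $M/M^+$ is $0$ if $a\geq1$ and $\frac{\kappa}{q\beta}b_0$ if $a=0$.
\end{proposition}

\begin{proof}
We first lift $\xi$ to $C_\varphi(M)$. Put
\[
\Lambda=(-\Omega)^{-k}\,\nabla(\nabla-1)\cdots(\nabla-k+1)\in I,\qquad\theta=s\Lambda\in D,\qquad f=\theta\mu w_0\in t^{-k}M^+ .
\]
The operator $\nabla$ kills $t^{-k}\e$ and acts on functions as $t\frac{d}{dt}$. So $\Lambda$ acts on the coefficient of $t^{-k}\e$ as $(-\Omega)^{-k}t^k(\frac{d}{dt})^k$, and therefore $\Lambda w_0=w$. Since $\Psi w_0=0$, we obtain
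\begin{equation}\label{eq:f}
\Psi f=0,\qquad jf=s\mu w=(1-\varphi)sy .
\end{equation}

We now find the poles of $f$. The space $t^{-k}K_m[[t]]\e/K_m[[t]]\e$ is a direct sum of characters of $\Gamma$ on which $\nabla$ acts by one of $0,\dots,k-1$. So $\Lambda$ kills it. For $\nu\in I$ we have $\nu\theta=(s\nu)\Lambda$, hence $\theta$ kills each non-trivial character in this sum. On the trivial character it acts by
\[
\theta(\one)=\frac{q-1}q(-\Omega)^{-k}(-1)^{k-1}(k-1)!=-\frac{q-1}q\,\kappa .
\]
Thus the principal part of $f$ at level $m$ is $-\frac{q-1}q\kappa\,\ell_m(w_0)b$. By Lemma \ref{lem:Gauss}, $f$ has finitely many poles, so $f\in M$. By \eqref{eq:f}, the pair $(f,-sy)$ is a cocycle of $C_\varphi(M)$ which \eqref{eq:compare} maps to $\xi$.

If $a\geq1$, Lemma \ref{lem:Gauss} gives $f\equiv-\kappa b_a$ modulo $M^+$. If $a=0$, it gives, together with \eqref{eq:phib},
\[
f\equiv-\kappa\Big(\frac{q-1}q\,b_0-\frac1{q\beta}\,b_1\Big)=-\kappa\tilde E\,b_0+(\varphi-1)\frac\kappa{q\beta}\,b_0 .
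\]
Choose any $z\in M$ in the class stated in the proposition. By Lemma \ref{lem:BK}, the cocycle $(f,-sy)-\kappa\tilde E\fb-\dd z$, formed in $C_\varphi(M)$, lies in $C_\varphi(M^+)$. This complex is acyclic: $1-\varphi$ is bijective on $Z^NM^+$, and $j$ is bijective on $P$ because $k\geq1$. After changing $z$ by an element of $M^+$, the cocycle is therefore zero. It remains to apply \eqref{eq:compare}.
\end{proof}

\subsection{Generic case}
Here all lines are acyclic. So $H^0(M)=H^2(M)=0$ and $H^1(M)=K\xi$, and $\varepsilon_K(\delta)$ is $\e\sq\xi$. In $H^1(M)$ we have $\xi=\kappa E^{-1}h$ if $k\le0$, by Proposition \ref{prop:neg}, and $\xi=\kappa\tilde E\fb$ if $k\geq1$, by Proposition \ref{prop:pos}. This is the first column of Lemma \ref{lem:table}.

\subsection{Exceptional case}
Suppose first that $k\le0$ and $E=0$. After discarding the acyclic pieces we are left with the subcomplex of $C(M^+)$ spanned by $C(Kb)$ and $\xi$. By \eqref{eq:dxi}, its only non-zero differential is $\xi\mapsto-\kappa\,sb$. Hence $H^0(M)=Kb$ and $H^2(M)=0$, and $H^1(M)$ has the basis $(b,0),(0,-sb)$. We have $\fb=(b,0)$ by Lemma \ref{lem:BK} and \eqref{eq:compare}, and we may take $h=(0,-sb)$ by \eqref{eq:neg}. By definition $\varepsilon_K(\delta)$ is
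\[
\e\sq\xi,\qquad-\kappa\,sb\sq-\kappa h,\qquad b\sq\fb .
\]
Cancelling $(-\kappa\,sb,\xi)$ by \eqref{eq:rule} leaves $\e\sq\kappa h$ and $b\sq\fb$, as in Lemma \ref{lem:table}.

Suppose now that $k\geq1$ and $\tilde E=0$, so that $q\beta=1$. Let $M_1\subseteq M$ be the preimage of $Kb_0$. Then $C(M)\simeq C(M_1)$, and $C(M_1)$ is an extension of $C(Kb_0)$ by $C(M^+)\simeq K\xi[-1]$. Proposition \ref{prop:pos} says that the connecting map sends $\kappa b_0$ to $\xi$. Hence $H^0(M)=0$, and reduction modulo $M^+$ identifies $H^i(M)$ with $C^i(Kb_0)$ for $i=1,2$. Under this identification $\fb=(b_0,0)$, by Lemma \ref{lem:BK} and \eqref{eq:compare}. The same lemma gives $\tilde\fb=(-\tilde b,0)$ with $\tilde b\in\tilde M^+$. Since $\Res(\tilde bM^+)=0$ and $\Res(\tilde bb_0)=1$, the formulas \eqref{eq:pair} allow us to take $h=(0,-sb_0)$ and $h_2=-sb_0$. By definition $\varepsilon_K(\delta)$ is
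\[
\e\sq\xi,\qquad\kappa b_0\sq\kappa\fb,\qquad h_2\sq-h .
\]
Cancelling $(\kappa b_0,\xi)$ leaves $\e\sq-\kappa\fb$ and $h_2\sq-h$. The two signs cancel in the determinant, so this agrees with Lemma \ref{lem:table}. The proof of Theorem \ref{thm:family} is complete.\qed

\begin{remark}\label{rem:exact}
The bases of $H^*(M)$ in the four cases were found without using \eqref{eq:long}. Lemma \ref{lem:BK} and \eqref{eq:pair} give $\langle\fb,\tilde\fb\rangle=0$. For $a=0$, the choice $y=b$ in \eqref{eq:presc} gives $E\exp_f(b)+\exp(b)=0$, and similarly for $\tilde M$. With these relations and bases, \eqref{eq:long} is the direct sum of the isomorphisms between lines listed in the proof of Lemma \ref{lem:table}. In particular it is exact.
\end{remark}

\subsection{The Lubin-Tate deformation}
\begin{proof}[Proof of Theorem \ref{thm:main}]
By \cite[Prop.\ 1.9]{FX}, we have $M\cong\Rob_K(\delta)$ for a locally analytic $\delta\colon L^\times\to F'^\times$. Over an affinoid open $\operatorname{Sp}A\subseteq\fX$, the family $\Dfm(M)$ is by definition $\Rob_A(\delta_A)$, where $\delta_A(\pi)=\delta(\pi)$ and $\delta_A(\gamma)=\delta(\gamma)[\gamma]^{-1}$. By Theorem \ref{thm:family}(i), the $\varepsilon_A(\delta_A)$ glue to a trivialisation over $\fX$. Its fibre at the point $[\gamma]\mapsto\vartheta(\gamma)^{-1}$ is $\varepsilon_K(\delta\vartheta)$, where we set $\vartheta(\pi)=1$. By Theorem \ref{thm:family}(ii), this is $\edR(M(\vartheta))$ whenever $M(\vartheta)$ is de Rham.

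Two such trivialisations differ by a unit $\lambda\in D$. The distribution $\lambda-1$ vanishes on all functions $\delta x^i\sigma$ on $\Gamma$, where $i\geq0$ and $\sigma$ is a character of finite order. These functions span $\delta$ times the space of locally polynomial functions, which is dense in the space of locally $L$-analytic functions. Hence $\lambda=1$.
\end{proof}

\appendix
\section{Comparison of normalisations}\label{app}

We refer to the arXiv version of \cite{MSVW}.

\subsection{Complexes and pairings}
Our cochains become those of \cite{MSVW} upon evaluating $c\in V'$ at $\fZ$. The trace map is normalised there by the constant $C_{Tr}=\frac q{q-1}\Omega\pi^{-n}$. Thus
\[
C_{Tr}\fZ\equiv\tfrac q{q-1}\nabla\pmod{I^2},\qquad(s\fZ)(\one)=C_{Tr}^{-1}.
\]
Let $\nu\mapsto\nu^\iota$ be the involution of $D$ induced by inversion. In degree one, the normalised pairing of \cite[\S4.3]{MSVW} between $\Psi$- and $\varphi$-cocycles is $C_{Tr}B(\fZ)$, where $B(\nu)=\Res(g(\nu)v-f\,c(\nu^\iota))$. For $\nu_1,\nu_2\in I$, the cocycle relations give
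\[
B(\nu_1\nu_2)=\Res\big(g(\nu_1)\cdot(\Psi-1)c(\nu_2^\iota)\big)-\Res\big((\varphi-1)g(\nu_1)\cdot c(\nu_2^\iota)\big)=0 .
\]
So $C_{Tr}B(\fZ)=\frac q{q-1}B(\nabla)$, which is \eqref{eq:pair} because $\nabla^\iota=-\nabla$. The same argument applies to the degree two pairing $C_{Tr}\Res(f\,c(\fZ^\iota))$.

The formula for $\exp_f$ in \cite{Na,MSVW} involves an auxiliary level $n'$. It is obtained from ours by replacing $y$ with $y-\sum_{0\le l<n'}\varphi^ld$. The Weil character defining $\tilde\varepsilon$ is $\rho$, since $\varphi$ and $\Gamma$ act on $t^{-k}\e$ through $\rho$.

\subsection{The two constructions agree}
The isomorphism in \cite[\S8]{MSVW} is built from the complex $[M\xrightarrow{\Psi-1}M]$. One removes $M/M^+$ and $P$, applies $1-\varphi$, and inverts the Mellin transform $\lambda\mapsto\lambda w$. Here we read the operator $\sigma_{-1}$ of that construction as acting on the factor $\eta(1,Z)$. This agrees with \cite{Na}, and with the descent in \cite[\S8.4]{MSVW}, which starts from an unramified character.

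The $\Psi$-cohomology of $M/M^+$ and of $P$ is finite-dimensional, so it is supported at finitely many points of $\fX$. At any other point, the construction sends $1$ to
\[
[(0,C_{Tr}^{-1}y)]^{-1}\otimes\e,\qquad\text{where }(1-\varphi)y=\mu w\text{ and }\mu(\one)=1 .
\]
In our notation this is $(-\xi)^{-1}\otimes\e$. Interchanging the two odd factors turns it into $\e\otimes\xi^{-1}$, which is our trivialisation. The two trivialisations thus agree outside a finite subset of the smooth curve $\fX$, hence everywhere.

\begin{remark}\label{rem:Omega}
Suppose that, for $M=\Rob_K$, some trivialisation over $\fX$ interpolated the de Rham isomorphisms formed with $\Omega^k\Gamma^*(k)$ instead of $\kappa$. By Theorem \ref{thm:main}, its ratio to ours would be an element $\lambda\in D$ with $\lambda(x^{-k})=\Omega^{-2k}$ for all $k$. For $k=(q-1)p^i$ and $i\to\infty$, the functions $x^{-k}$ tend to $1$ in the space of locally analytic functions on $\Gamma$. Hence $\Omega^{-2k}\to1$. This is impossible for $L\neq\Qp$, because then $|\Omega|<1$ \cite{ST}.
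\end{remark}

\begin{thebibliography}{MSVW}

\bibitem[BB]{BB} D.~Benois and L.~Berger, \emph{Th\'eorie d'Iwasawa des repr\'esentations cristallines II}, Comment. Math. Helv. 83 (2008), 603--677.

\bibitem[Be]{Be} L.~Berger, \emph{Bloch and Kato's exponential map: three explicit formulas}, Doc. Math., Extra Vol. Kato (2003), 99--129.

\bibitem[BF]{BF} L.~Berger and L.~Fourquaux, \emph{Iwasawa theory and $F$-analytic Lubin-Tate $(\varphi,\Gamma)$-modules}, Doc. Math. 22 (2017), 999--1030.

\bibitem[Ch]{Ch} G.~Chenevier, \emph{Sur la densit\'e des repr\'esentations cristallines de $\mathrm{Gal}(\overline{\mathbb{Q}}_p/\Qp)$}, Math. Ann. 355 (2013), 1469--1525.

\bibitem[Co]{Co} P.~Colmez, \emph{Repr\'esentations localement analytiques de $\mathbf{GL}_2(\Qp)$ et $(\varphi,\Gamma)$-modules}, Represent. Theory 20 (2016), 187--248.

\bibitem[FX]{FX} L.~Fourquaux and B.~Xie, \emph{Triangulable $\mathcal{O}_F$-analytic $(\varphi_q,\Gamma)$-modules of rank $2$}, Algebra Number Theory 7 (2013), 2545--2592.

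\bibitem[FK]{FK} T.~Fukaya and K.~Kato, \emph{A formulation of conjectures on $p$-adic zeta functions in noncommutative Iwasawa theory}, Amer. Math. Soc. Transl. Ser. 2, vol. 219 (2006), 1--85.

\bibitem[Ki]{Ki} R.~Kiehl, \emph{Theorem A und Theorem B in der nichtarchimedischen Funktionentheorie}, Invent. Math. 2 (1967), 256--273.

\bibitem[KM]{KM} F.~Knudsen and D.~Mumford, \emph{The projectivity of the moduli space of stable curves I}, Math. Scand. 39 (1976), 19--55.

\bibitem[MSVW]{MSVW} M.~Malcic, R.~Steingart, O.~Venjakob and M.~Witzelsperger, \emph{$\epsilon$-isomorphisms for rank one $(\varphi,\Gamma)$-modules over Lubin-Tate Robba rings}, arXiv:2404.09974.

\bibitem[Na]{Na} K.~Nakamura, \emph{A generalization of Kato's local $\varepsilon$-conjecture to $(\varphi,\Gamma)$-modules over the Robba ring}, Algebra Number Theory 11 (2017), 319--404.

\bibitem[SaV]{SaV} T.~Sano and O.~Venjakob, \emph{On Lubin-Tate regulator maps and Kato's explicit reciprocity law}, arXiv:2412.12429.

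\bibitem[SS]{SS} M.~Schneider and R.~Steingart, \emph{Universal norms of partially de Rham $B$-pairs and perfectness in Lubin-Tate Iwasawa theory}, arXiv:2610.20445.

\bibitem[ST]{ST} P.~Schneider and J.~Teitelbaum, \emph{$p$-adic Fourier theory}, Doc. Math. 6 (2001), 447--481.

\bibitem[St]{St} R.~Steingart, \emph{Finiteness of analytic cohomology of Lubin-Tate $(\varphi_L,\Gamma_L)$-modules}, J. Number Theory 263 (2024); arXiv:2209.12527.

\bibitem[Ve]{Ve} O.~Venjakob, \emph{On Kato's local $\epsilon$-isomorphism conjecture for rank-one Iwasawa modules}, Algebra Number Theory 7 (2013), 2369--2416.

\end{thebibliography}

\end{document}
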